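\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{HypothesisI}{Hypothesis I}
\newtheorem*{HypothesisII}{Hypothesis II}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spacing distributions of the Riemann zeros]{Asymptotic Expansions of the Correlations and Spacing Distributions of the Riemann Zeros}
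\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the local statistics of the zeros of the Riemann zeta function near height $T$ to all orders in $1/\log T$. Each correction term is a differential operator with polynomial coefficients applied to the sine-process limit. For the $n$-level correlations the result is unconditional in the Rudnick--Sarnak range, and it follows from the ratios conjecture beyond that range. For gap probabilities and consecutive spacings it is deduced from a ratios conjecture with some additional uniformity. In these senses we prove the effective matrix size conjecture of Bogomolny, Bohigas, Leboeuf and Monastra, including its second correction term, and we show that its determinantal form fails at the next order. Under the same uniform hypothesis, the distribution of gap ratios converges at the exact rate $(\log T)^{-4}$, not at the rate $(\log T)^{-3}$ inferred from numerical data.
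\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local statistics of the zeros}
We write the nontrivial zeros of $\zeta$ as $\frac12+i\gamma$, listed with multiplicity, and put
\[
L=\log\frac{T}{2\pi},\qquad h=\frac{2\pi}{L},\qquad H=Te^{-\sqrt L},\qquad
\langle\,\cdot\,\rangle=\frac1H\int_T^{T+H}\cdot\ dt .
\]
The unfolded zeros seen from $t$ are $x_\gamma=(\gamma-t)/h$. As $T\to\infty$ they are expected to converge to the sine process, whose correlation functions are
\[
R_n(x)=\det\bigl(K(x_j-x_k)\bigr)_{j,k=1}^n,\qquad K(s)=\frac{\sin\pi s}{\pi s}.
\]
We consider three statistics. For the last two we assume the Riemann hypothesis (RH), and $N_I$ is the number of $x_\gamma$ in $I$.
\begin{itemize}
\item[(A)] The $n$-level correlations $\bigl\langle\sum^* f_1(x_{\gamma_1})\cdots f_n(x_{\gamma_n})\bigr\rangle$. The star restricts the sum to distinct entries of the list of zeros.
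\item[(B)] The generating function $E_T(s;\xi)=\bigl\langle(1-\xi)^{N_{[0,s]}}\bigr\rangle$ of the gap probabilities. Its expected limit is $E(s;\xi)=\det(I-\xi K)|_{L^2(0,s)}$.
\item[(C)] The law $\prob_T$ of $y=(\gamma_{i+1}-\gamma_i,\dots,\gamma_{i+k}-\gamma_i)/h$, where the ordinates are in increasing order and $\gamma_i$ is drawn uniformly from those in $[T,T+H]$. Its expected limit has a density $P(y)$ on the cone $\Gamma_k=\{0\le y_1\le\dots\le y_k\}$.
\end{itemize}

Odlyzko's data \cite{Odl} deviate from these limits in a clearly structured way. Bogomolny, Bohigas, Leboeuf and Monastra \cite{BBLM} conjectured that the spacing density, which is (C) with $k=1$, equals
\begin{equation}\label{eq:BBLM}
P(s)+N_{\rm eff}^{-2}P_1(\alpha s)+O(L^{-4}),\qquad N_{\rm eff}=\frac{L}{\sqrt{12\Lambda}},\qquad \alpha=1+\frac{Q}{\Lambda L}.
\end{equation}
Here $N^{-2}P_1$ is the first correction for the circular unitary ensemble $\mathrm{CUE}_N$, and $\Lambda$, $Q$ are the constants in \eqref{eq:const} below. They arrived at \eqref{eq:BBLM} by matching the pair correlation of Bogomolny and Keating \cite{BK96} with that of the CUE, and by \emph{postulating} that the corrections amount to a change of the kernel $K$. Conrey and Snaith \cite{CS08} later derived formulae for all correlations from the ratios conjecture, and named the lower order terms of the spacing distribution as an anticipated application. To our knowledge, neither the postulate for general $n$ nor the passage to spacings has been established, even conditionally.

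\subsection{Asymptotic expansions}
We show that each of (A), (B), (C) has an expansion of the form
\begin{equation}\label{eq:main}
\text{statistic at height }T=\sum_{j=0}^m L^{-j}\,\cL_j(\text{limit})+O(L^{-m-1}).
\end{equation}
The $\cL_j$ are the \emph{same} non-commutative polynomials in symbols $D_0,D_1,\dots$ in all three cases. The symbol $D_l$ stands for the action of the vector field $x^{l+1}\partial_x$, namely\footnote{Products are compositions of operators, so that $\partial_xx^{l+1}$ maps $g$ to $(x^{l+1}g)'$. We write $D^{\underline r}=D(D-1)\cdots(D-r+1)$.}
\begin{equation}\label{eq:actions}
D_l=\sum_{i=1}^n\partial_{x_i}x_i^{l+1}\ \text{ on }R_n,\qquad
D_l=s^{l+1}\partial_s\ \text{ on }E,\qquad
D_l=\delta_{l0}+\sum_{i=1}^k\partial_{y_i}y_i^{l+1}\ \text{ on }P.
\end{equation}
The first operators are $\cL_0=1$, $\cL_1=0$ and
\begin{equation}\label{eq:Lj}
\begin{gathered}
\cL_2=-\Lambda D_0^{\underline2},\qquad \cL_3=-QD_0^{\underline3},\qquad \cL_4=\Theta D_0^{\underline4}-4\pi^2M\,\cY,\\
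\cY=3D_1^2-(4D_0-6)\Bigl(D_2+\frac{1}{4\pi^2}D_0^{\underline2}\Bigr).
\end{gathered}
\end{equation}
With $b(z)=\log\bigl(z\zeta(1+z)\bigr)=\sum b_kz^k$ and sums over the primes, the constants are
\begin{equation}\label{eq:const}
\begin{aligned}
\Lambda&=-2b_2+\sum_p\frac{\log^2p}{(p-1)^2}=1.57314\ldots,& Q&=\sum_p\frac{\log^3p}{(p-1)^2},\\
M&=-2b_4+\frac16\sum_p\frac{p(2p+1)\log^4p}{(p-1)^4},\quad&
\Theta&=\frac{\Lambda^2}2+\frac1{12}\sum_p\frac{(13-3p)\log^4p}{(p-1)^3}.
\end{aligned}
\end{equation}
Since $b_4=-0.00368\ldots$, we have $M>0$. For example, with primes denoting $s$-derivatives, (B) expands as
\begin{equation}\label{eq:Eexp}
E_T=E-\frac{\Lambda s^2E''}{L^2}-\frac{Qs^3E'''}{L^3}
+\frac{\Theta s^4E''''+4Ms^3E'''+2Ms^2(1+2\pi^2s^2)E''}{L^4}+O(L^{-5}).
\end{equation}
The expansions have three consequences.
\begin{itemize}
\item Through order $L^{-3}$, all correlation functions are determinantal, with the kernel proposed in \cite{BBLM,BFM}. At order $L^{-4}$ no Hermitian kernel reproduces them (Corollary~\ref{cor:kernel} and Remark~\ref{rem:sharp}).
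\item The conjecture \eqref{eq:BBLM} holds at the level of distribution functions (Corollary~\ref{cor:BBLM}).
\item The law of the ratio of two consecutive spacings has no corrections of order $L^{-2}$ or $L^{-3}$, and it has an explicit nonzero one of order $L^{-4}$ (Corollary~\ref{cor:ratio}).
\end{itemize}

\subsection{What is assumed}
Even the leading term of \eqref{eq:main} is not known in general, so part of the paper is necessarily conditional. There are three levels.
\begin{itemize}
\item Section~\ref{sect:ratios} is unconditional. So is \eqref{eq:main} for (A) in the Fourier support range of Rudnick and Sarnak \cite{RS}; not even RH is needed there (Theorem~\ref{thm:corr}(a)).
\item For (A) with arbitrary compact Fourier support we use Hypothesis~I. It consists of RH and a weak consequence of the ratios conjecture in its standard range (Theorem~\ref{thm:corr}(b)).
\item For (B) and (C) we use Hypothesis~II (Theorem~\ref{thm:spacing}). It asks for much less than a power saving. However, it goes \emph{beyond} the standard statement of the conjecture in two respects: the number of factors may grow like $(\log\log T)^{2/3}$, and the denominators come as close as $\exp(-(\log\log T)^3)/\log T$, roughly, to the critical line. The first is used because a gap probability involves correlations of all orders, the second because it involves sharp cutoffs. We do not know how to dispense with either. The CUE analogue of Hypothesis~II holds with no error term.
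\end{itemize}

\subsection{Related work}
The limit of (A) for restricted support is due to Montgomery and Hejhal for $n=2,3$ and to Rudnick and Sarnak \cite{RS} in general. Rodgers \cite{Rod} proved the lower order terms for $n=2$ and restricted support, on RH. The ratios conjecture is due to Conrey, Farmer and Zirnbauer \cite{CFZ}; see \cite{Ye} for recent progress with two ratios and larger shifts. Extracting correlations from it by differentiation is the method of \cite{CS07,CS08}. The idea that the small primes modulate the density of a GUE spectrum through random phases is due to Bogomolny and Keating \cite{BK96,BK13}, and the same phases appear in \eqref{eq:cumulants} below.

Formula \eqref{eq:BBLM} and its variants fit Odlyzko's data very well \cite{BBLM,FM,BFM}. That the first CUE correction is a second derivative of the limit was found by Forrester and Shen \cite{FS}. Nishigaki \cite{Nis} observed that the $N^{-2}$ term of the CUE gap-ratio distribution vanishes, left the mechanism open, and proposed the rate $L^{-3}$ for the Riemann zeros. The action of the fields $x^{l+1}\partial_x$ on gap probabilities through an oscillator representation of the Virasoro algebra goes back to Adler, Shiota and van Moerbeke \cite{ASvM}. Our main new step is that this action generates \emph{every} term in the expansion of the arithmetic factor of the ratios conjecture.

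\section{The ratios formula and the correction operators}\label{sect:ratios}

The letters $c,C$ denote positive constants that may change from line to line. We write $\mu(g)=\int g\,d\mu$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. A function $f$ is a \emph{test function of bandwidth $\beta$} if $\hat f$ is smooth and supported in $[-\beta,\beta]$.

\subsection{The arithmetic factor}
For a sign $\eps=\pm$ and $\eps\Im v<0$, let
\[
\Psi_\eps(u,v)=e^{\pi i\eps(u-v)}\frac{\zeta(\frac12+i\eps(t+hu))}{\zeta(\frac12+i\eps(t+hv))},\qquad
\psi_\eps(v)=\frac{\eps}{2\pi i}\partial_u\Psi_\eps\Big|_{u=v}=\frac12+\frac1L\frac{\zeta'}{\zeta}\bigl(\tfrac12+i\eps(t+hv)\bigr).
\]
Now let $\eps\in\{\pm\}^n$ and $u,v\in\C^n$. Each $\sigma\in\{\pm\}^n$ with as many plus signs as $\eps$ defines two measures of total mass zero,
\[
\mu_\pm=\sum_{\sigma_j=\pm}\delta_{u_j}-\sum_{\eps_j=\pm}\delta_{v_j}.
\]
For a function $G(\mu_+,\mu_-)$ we sum over these $\sigma$ and put, for generic $u,v$,
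\begin{equation}\label{eq:S}
S_\eps[G]=\sum_\sigma e^{\pi i(\mu_+(x)-\mu_-(x))}\,\Xi\,G(\mu_+,\mu_-),\qquad
\Xi=\prod_{x,y}(x-y)^{-\mu_+\{x\}\mu_-\{y\}},
\end{equation}
where $x$ and $y$ run through the atoms of $\mu_+$ and $\mu_-$. The ratios conjecture \cite{CFZ}, see also \cite{CS08}, predicts
\begin{equation}\label{eq:ratios}
\Bigl\langle\prod_{j=1}^n\Psi_{\eps_j}(u_j,v_j)\Bigr\rangle=S_\eps[e^{\cA}](u,v)+\text{error}.
\end{equation}
Here, with $\theta$ uniform on $[0,2\pi]$ and $g_p^\pm(x)=-\log(1-e^{\pm i\theta}p^{-1/2\mp ihx})$,
\begin{multline}\label{eq:A}
\cA=\iint b(ih(x-y))\,d\mu_+(x)\,d\mu_-(y)\\
+\sum_p\Bigl\{\log\E\,e^{\mu_+(g_p^+)+\mu_-(g_p^-)}+\iint\log\bigl(1-p^{-1-ih(x-y)}\bigr)d\mu_+(x)\,d\mu_-(y)\Bigr\}.
\end{multline}
This is the usual formula with shifts $i\eps_jhu_j$ and $i\eps_jhv_j$; the swapped shifts are those with $\sigma_j\ne\eps_j$. We have only written each $\zeta(1+z)$ as $e^{b(z)}/z$ and replaced $\log(t/2\pi)$ by $L$. Note that $\cA$ vanishes if $\mu_+=0$ or $\mu_-=0$, and that it is invariant under a common translation of $\mu_\pm$.

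\begin{Lemma}\label{lem:A}
Let $\mu_\pm$ be supported in $|x|\le r$, with $|\mu_\pm(g)|\le a\sup_{|x|\le r}|g'|$ for all holomorphic $g$. (In \eqref{eq:S} one can take $a=2nr$.) Then $\cA$ is holomorphic in $h$ for $|h|\le\min(1/(10r),c/a)$, and there $|\cA|\le C|h|^2a^2$.
\end{Lemma}
\begin{proof}
The first term of \eqref{eq:A} satisfies the bound because $b$ is holomorphic in $|z|\le1$. Write $\mu_+(g_p^+)=\sum_{k\ge1}U_ke^{ik\theta}$ and $\mu_-(g_p^-)=\sum_{k\ge1}V_ke^{-ik\theta}$. Then $|U_k|,|V_k|\le|h|a\,p^{-2k/5}\log p$. Hence the logarithm of the expectation is $U_1V_1+O(|h|^2a^2p^{-8/5}\log^4p)$. The double integral equals $-\sum_kkU_kV_k$, so it cancels $U_1V_1$ up to an error of the same size. The errors are summable over $p$.
\end{proof}

Expanding in $h=2\pi/L$, we get
\[
e^{\cA}=\sum_{j\ge0}L^{-j}G_j(\mu_+,\mu_-),
\]
where $G_j$ is a polynomial in the moments $\mu_\pm(x^k)$, $k\ge1$. It is homogeneous of weight $j$ if the $k$-th moment has weight $k$. We regard
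\[
F_j=G_j(\mu,-\mu)\quad\text{as a polynomial in}\quad w_k=2\pi i\,\mu(x^k).
\]
We have $g_p^+(x)-g_p^-(x)=i\varphi_p(hx)$ with the random phase
\[
\varphi_p(\tau)=2\sum_{k\ge1}k^{-1}p^{-k/2}\sin k(\theta-\tau\log p).
\]
It has mean zero and covariance $2\sum_kk^{-2}p^{-k}\cos(k(\tau-\tau')\log p)$. Therefore, as a power series in $h$,
\begin{equation}\label{eq:cumulants}
\cA(\mu,-\mu)=\frac12\iint B(h(x-y))\,d\mu\,d\mu+\sum_{r\ge3}\frac1{r!}\sum_p\kappa_r\bigl(i\mu(\varphi_p(h\,\cdot))\bigr),
\end{equation}
where $\kappa_r$ is the $r$-th cumulant and
\begin{equation}\label{eq:B}
B(\tau)=-b(i\tau)-b(-i\tau)+2\sum_p\sum_{k\ge2}\frac{k-1}{k^2p^k}\cos(k\tau\log p).
\end{equation}
In particular, the $F_j$ have real coefficients.

\subsection{Generating the corrections by vector fields}
On $\R[w_1,w_2,\dots]$ we define, for $l\ge0$,
\begin{equation}\label{eq:Dhat}
\hat D_l=w_{l+1}-\frac1{4\pi^2}\sum_{a=1}^{l-1}w_aw_{l-a}+\sum_{k\ge1}k\,w_{k+l}\,\partial_{w_k}.
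\end{equation}

\begin{Lemma}\label{lem:generate}
Every polynomial $F$ of weight at most $j$ can be written as $F=\cL(\hat D)1$, where $\cL$ is a linear combination of words $D_{l_1}\cdots D_{l_r}$ with $\sum(l_i+1)\le j$.
\end{Lemma}
\begin{proof}
A monomial $w_{l+1}F'$ differs from $\hat D_lF'$ by a polynomial of smaller weight. Use induction on the weight.
\end{proof}

We fix such an $\cL_j$ for each $F_j$. This defines the operators in \eqref{eq:main}; the values \eqref{eq:Lj} are computed in Appendix~\ref{app}.

Differentiating \eqref{eq:ratios} leads to the functions
\[
\cM_\eps[G](v)=\prod_{j=1}^n\frac{\eps_j}{2\pi i}\partial_{u_j}\,S_\eps[G](u,v)\Big|_{u=v}.
\]
The sum $S_\eps[G]$ is symmetric in $u$ and has at most simple poles along $u_j=u_k$, so it has no poles there. Fix $n$ and let $v$ lie on the lines $\Im v_j=-\eps_j$. Multiplying by $\prod(u_j-u_k)$, and dividing again by means of the maximum principle, we get
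\begin{equation}\label{eq:growth}
|\cM_\eps[G](v)|\ll(1+|v|)^C\max_\sigma\sup_{|u_j-v_j|\le1}|G(\mu_+,\mu_-)|.
\end{equation}
For distinct points $x_j$, and for test functions $f_j$ and polynomial $G$, we set
\[
R_n[G](x)=\sum_\eps\cM_\eps[G](x),\qquad
\cM[G](f)=\sum_\eps\int_{\Im v_j=-\eps_j}\cM_\eps[G](v)\prod_jf_j(v_j)\,dv_j .
\]

\begin{Proposition}\label{prop:key}
Let $G$ be a polynomial in the moments of $\mu_\pm$, and suppose $G(\mu,-\mu)=\cL(\hat D)1$. Then, with $D_l$ acting on correlation functions as in \eqref{eq:actions},
\begin{equation}\label{eq:key}
R_n[G]=\cL R_n,\qquad
\cM[G](f)=\sum_{\varpi}\int_{\R^{|\varpi|}}\cL R_{|\varpi|}(x)\prod_{I\in\varpi}\prod_{j\in I}f_j(x_I)\,dx,
\end{equation}
where $\varpi$ runs through the set partitions of $\{1,\dots,n\}$.
\end{Proposition}
\begin{proof}
\emph{Step 1: Only the restriction to $\mu_+=-\mu_-$ matters.} A polynomial that vanishes there is a sum of terms $(\mu_++\mu_-)(x^k)\,G'$. The factor $(\mu_++\mu_-)(x^k)=\sum_j(u_j^k-v_j^k)$ does not depend on $\sigma$. Setting $u_j=v_j$ in $S_\eps[G']$ kills the terms with $\sigma_j\ne\eps_j$, for which $\Xi$ has the factor $u_j-v_j$, and deletes the index $j$ from the others. Thus
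\[
\cM_\eps\bigl[(\mu_++\mu_-)(x^k)G'\bigr](v)=\sum_j\frac{\eps_j}{2\pi i}\,k\,v_j^{k-1}\,\cM_{\eps^{(j)}}[G'](v^{(j)}),
\]
where the superscript marks the deletion. The sum over $\eps_j$ makes this vanish in $R_n[\,\cdot\,]$. By Cauchy's theorem it also vanishes in $\cM[\,\cdot\,]$.

\emph{Step 2: Covariance.} Let $V=\sum_j(u_j^{l+1}\partial_{u_j}+v_j^{l+1}\partial_{v_j})$. Then
\[
V\mu_\pm(x^k)=k\,\mu_\pm(x^{k+l}),\qquad V\log\Xi=-\sum_{a=0}^{l}\mu_+(x^a)\,\mu_-(x^{l-a}).
\]
So $VS_\eps[G]=S_\eps[G']$ for a polynomial $G'$ that does not depend on $n$ or $\eps$. If $G$ restricts to $F$, then $G'$ restricts to $\hat D_lF$: the three terms of \eqref{eq:Dhat} come from the three factors in \eqref{eq:S}. Since $V$ is tangent to $u=v$ and $[\partial_{u_j},V]=(l+1)u_j^l\partial_{u_j}$, we obtain $\cM_\eps[G']=D_l\cM_\eps[G]$.

Hence $R_n[G']=D_lR_n[G]$. By integration by parts, $\cM[G'](f)$ arises from $\cM[G](f)$ by replacing one $f_j$ with $-x^{l+1}f_j'$ and summing over $j$. The right-hand side of the second identity in \eqref{eq:key} obeys the same rule, because $f\mapsto-x^{l+1}f'$ is a derivation. It remains to treat $G=1$.

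\emph{Step 3: The case $G=1$.} Let $x_1,\dots,x_N$ be the eigenangles of $\mathrm{CUE}_N$ multiplied by $N/2\pi$, and put $Z(v)=\prod_k\sin(\pi(v-x_k)/N)$. The ratios theorem \cite[Theorem~2]{CS08} states that \eqref{eq:ratios} holds exactly for $\E\prod_jZ(u_j)/Z(v_j)$, provided that $h=2\pi/N$, the primes are omitted from \eqref{eq:A}, and $b(z)$ is replaced by $\log(z/(1-e^{-z}))$. The resulting $\cA$ tends to $0$ as $N\to\infty$.

The function $\sum_\eps\frac{\eps}{2\pi i}(Z'/Z)(x-i\eps\eta)$ is the counting measure of the zeros of $Z$, smoothed by the Poisson kernel of width $\eta$. Letting $\eta\to0$ shows that $R_n[e^{\cA}]$ is the CUE correlation function. Letting $N\to\infty$ gives $R_n[1]=R_n$.

Likewise, $\sum_\eps\frac{\eps}{2\pi i}\int_{\Im v=-\eps}f\,Z'/Z\,dv$ is the sum of $f$ over the zeros of $Z$. Since $Z'/Z=O(N)$ on these lines, we may truncate at $|\Re v|\le\sqrt N$ and apply \eqref{eq:growth} to $e^{\cA}-1$. So $\cM[1](f)$ is the limit of the joint moment of these linear statistics. That limit is the joint moment for the sine process, which is the right-hand side of \eqref{eq:key} with $\cL=1$.
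\end{proof}

\subsection{Estimates uniform in the number of points}

\begin{Lemma}\label{lem:bounds}
Let $r\ge1$ and $0<d\le1$.
\begin{itemize}
\item[(a)] If $|v_j|\le r$, $|\Im v_j|\le1$, $|v_j-v_k|\ge d$ for $j\neq k$, and $|h|\le c/(nr)$, then $|\cM_\eps[e^{\cA}](v)|\le(2n/d)^{Cn}$.
\item[(b)] If $x\in\C^n$ and $|x_j|\le r$, then $|R_n(x)|\le\min\bigl(e^{2\pi\sum|\Im x_j|},\,e^{18nr-n(n-1)}\bigr)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) We use Cauchy's estimate on the torus $|u_j-v_j|=d/(4n^2)$. There $e^{\cA}=O(1)$ by Lemma~\ref{lem:A}, and the exponential in \eqref{eq:S} is at most $C^n$. The factors of $\Xi$ that involve a single index have modulus at most $1$. Each other factor changes by a factor $1+O(n^{-2})$ when $u$ is replaced by $v$. So $|\Xi|\le C\prod_{j<k}|v_j-v_k|^{2q_jq_k}$ with $q_j=(\sigma_j-\eps_j)/2$. This product is the squared modulus of the Cauchy determinant $\det(1/(v_j-v_k))_{q_j=1,\,q_k=-1}$, hence at most $(n/d)^{2n}$.

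(b) The first bound is the Gram--Hadamard inequality for $K(x-y)=\int_{-1/2}^{1/2}e^{2\pi i\xi x}e^{-2\pi i\xi y}d\xi$. For the second, note that $R_n$ is divisible by $\prod_{j<k}(x_j-x_k)^2$. So $z\mapsto R_n(zx)$ vanishes to order $n(n-1)$ at $0$, and it is at most $e^{2\pi enr}$ on $|z|=e$. Apply Schwarz's lemma.
\end{proof}

\begin{Proposition}\label{prop:density}
Let $r\ge1$ and $nr\le cL$. For distinct $x_1,\dots,x_n\in[-r,r]$ and every $m\geq0$, we have $|R_n[e^{\cA}](x)|\le(2n)^{Cn}$ and
\[
\Bigl|R_n[e^{\cA}](x)-\sum_{j=0}^mL^{-j}\cL_jR_n(x)\Bigr|\le(2n)^{Cn}(Cnr/L)^{m+1}.
\]
Each $\cL_jR_n$ is translation invariant, and $\cL_jR_1=0$ for $j\ge1$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{prop:key}, the Taylor coefficients of $R_n[e^{\cA}](x)$ in $1/L$ are the entire functions $R_n[G_j]=\cL_jR_n$. Choose $\varrho\in[\frac1{2n},\frac1n]$ at distance at least $1/(2n^3)$ from the $\binom n2$ numbers $|x_j-x_k|/|j-k|$. For $|z|=\varrho$, the coordinates of $x+z(1,2,\dots,n)$ are $1/(2n^3)$-separated. At these points, Lemma~\ref{lem:bounds}(a) and Cauchy's estimate in $h$ give $|\cL_jR_n|\le(2n)^{Cn}(Cnr)^j$. By the maximum principle in $z$, the same bound holds at $x$. Summing the geometric series proves both estimates. The last assertions follow from the translation invariance of $\cA$ and from $\cA=0$ for $n=1$.
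\end{proof}

\section{Correlations}

\subsection{The expansion}

\begin{HypothesisI}
RH holds, and for all fixed $n$ and $A$ the error in \eqref{eq:ratios} is $O(L^{-A})$, uniformly for $\Im v_j=-\eps_j$, $|\Re v_j|\le\sqrt L$ and $|u_j-v_j|\le\frac12$.
\end{HypothesisI}

All these shifts have real part $\asymp1/\log T$ and small imaginary part. They lie in the standard range of the ratios conjecture \cite{CS07}, where a power saving in $T$ is expected.

\begin{Theorem}\label{thm:corr}
Let $f_1,\dots,f_n$ be test functions of bandwidths $\beta_1,\dots,\beta_n$. Suppose that {\rm(a)} $\beta_1+\dots+\beta_n<2$, or that {\rm(b)} Hypothesis~I holds.\footnote{In case (a) the $x_\gamma$ may be complex. The sums make sense because the $f_j$ are entire and decay rapidly in horizontal strips.} Then, for every fixed $m$,
\[
\Bigl\langle\sum\nolimits^*f_1(x_{\gamma_1})\cdots f_n(x_{\gamma_n})\Bigr\rangle
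=\sum_{j=0}^mL^{-j}\int_{\R^n}f_1(x_1)\cdots f_n(x_n)\,\cL_jR_n(x)\,dx+O(L^{-m-1}).
\]
\end{Theorem}
\begin{proof}
Put $X_f=\sum_\gamma f(x_\gamma)$. The product $\prod_jX_{f_j}$ is the sum, over all set partitions, of the starred sums of the block products of the $f_j$. Bandwidths add under products. By induction on $n$ and Proposition~\ref{prop:key}, it suffices to show
\begin{equation}\label{eq:moments}
\Bigl\langle\prod_jX_{f_j}\Bigr\rangle=\sum_{j=0}^mL^{-j}\cM[G_j](f)+O(L^{-m-1}).
\end{equation}
Steps 1--3 treat case (a) and start from the method of \cite{RS,HR}. Step 4 treats case (b).

\emph{Step 1: Independent phases.} The explicit formula gives, uniformly for $t\in[T,T+H]$,
\[
X_f=\frac{\log(t/2\pi)}{L}\int f+Y_f+O(1/T),\qquad Y_f=\frac1L\sum_p\int f(x)\varphi_p'(hx)\,dx,
\]
where the angle in $\varphi_p$ is $\theta_p=-t\log p$. Only prime powers up to $e^{\beta L}$ contribute, so $Y_f\ll T^{\beta/2}$. As $\sum\beta_j<2$, the terms $O(1/T)$ contribute $O(T^{-c})$ to $\prod X_{f_j}$.

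A product of some of the $Y_{f_j}$ is a sum of at most $2^n$ expressions $\sum_{a\le A}c_aa^{it}\sum_{a'\le A'}d_{a'}a'^{-it}$, with $AA'\le T^{2-c}$ and $c_a,d_a\ll L^na^{-1/2}$. By the Montgomery--Vaughan inequality \cite{MV}, its integral over an interval $I$ is
\[
|I|\sum_ac_ad_a+O\Bigl(\bigl(\textstyle\sum a|c_a|^2\sum a|d_a|^2\bigr)^{1/2}\Bigr)=|I|\sum_ac_ad_a+O(T^{1-c}).
\]
The diagonal sum is $O(L^C)$. It equals the expectation for independent uniform angles $\theta_p$. We remove the monotone factors $\log(t/2\pi)/L=1+O(e^{-\sqrt L})$ by partial integration. Thus, up to $O(L^Ce^{-\sqrt L})$, the left-hand side of \eqref{eq:moments} is $\E\prod_j(\int f_j+Y_{f_j})$ for independent angles.

\emph{Step 2: Cumulants.} By independence, a joint cumulant of order $r\ge3$ of the $Y_f$ equals
\[
L^{-r}\int f_1(x_1)\cdots f_r(x_r)\sum_p\kappa\bigl(\varphi_p'(hx_1),\dots,\varphi_p'(hx_r)\bigr)\,dx .
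\]
The sum over $p$, as a function of $(hx_1,\dots,hx_r)\in\R^r$, has bounded derivatives of all orders, because its terms and their derivatives are $O(p^{-3/2}\log^Cp)$. So Taylor's formula expands these cumulants to all orders in $1/L$.

For $r=2$, put $W(\xi)=\hat f(\xi)\hat g(-\xi)$. The covariance of $Y_f$ and $Y_g$ is
\[
L^{-2}\sum_{p,k}\frac{\log^2p}{p^k}\Bigl(W\Bigl(\frac{k\log p}{L}\Bigr)+W\Bigl(-\frac{k\log p}{L}\Bigr)\Bigr).
\]
The function $\phi(z)=\sum_{p,k}p^{-k(1+z)}\log^2p-z^{-2}$ extends holomorphically to $\Re z\ge0$. Each of its derivatives has polynomial growth there, by the classical zero-free region \cite[Chapter~III]{Tit}. By \eqref{eq:B}, $\phi(i\tau)+\phi(-i\tau)=B''(\tau)$. We insert a factor $p^{-k\delta}$, write $W$ as a Fourier integral, use $z^{-2}=\int_0^\infty ue^{-zu}du$, and let $\delta\to0$. The covariance becomes
\[
\mathcal C(f,g)+L^{-2}\iint f(x)g(y)B''(h(x-y))\,dx\,dy,
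\]
where
\[
\mathcal C(f,g)=\int|\xi|W(\xi)\,d\xi=-\frac1{2\pi^2}\iint f'(x)g'(y)\log|x-y|\,dx\,dy .
\]
Again Taylor's formula applies.

Now take $f=\sum z_jf_j$ and $\mu(g)=\frac1{2\pi i}\int fg'$, so that $w_k=k\int x^{k-1}f$. Comparing with \eqref{eq:cumulants}, we see that the expanded cumulant generating function is $\int f+\frac12\mathcal C(f,f)+\cA(\mu,-\mu)$. Hence the $L^{-j}$ term of the moment is the coefficient of $z_1\cdots z_n$ in
\[
\mathcal G[F_j],\qquad\text{where}\quad\mathcal G[F]=\exp\Bigl(\int f+\tfrac12\mathcal C(f,f)\Bigr)F(w_1,w_2,\dots).
\]

\emph{Step 3: Identification.} The variation $\delta f=-x^{l+1}f'$ preserves bandwidths. It gives $\delta\int f=w_{l+1}$ and $\delta w_k=kw_{k+l}$, and
\[
\tfrac12\,\delta\mathcal C(f,f)=-\frac1{4\pi^2}\iint f'(x)f'(y)\frac{x^{l+1}-y^{l+1}}{x-y}\,dx\,dy=-\frac1{4\pi^2}\sum_{a=1}^{l-1}w_aw_{l-a}.
\]
So $\delta\mathcal G[F]=\mathcal G[\hat D_lF]$. This is the rule that $\cM$ obeys by Step 2 of Proposition~\ref{prop:key}.

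For the sine process and $\sum\beta_j<2$, the joint cumulants of order at least $3$ of the linear statistics vanish, and their covariance is $\mathcal C$; see \cite[Section~4]{RS} and \cite{Sos}. That is, the coefficient of $z_1\cdots z_n$ in $\mathcal G[1]$ is $\cM[1](f)$. Since $F_j=\cL_j(\hat D)1$, the coefficient in $\mathcal G[F_j]$ is $\cM[G_j](f)$. This proves \eqref{eq:moments} in case (a).

\emph{Step 4: Case {\rm(b)}.} Let $Z$ be Hardy's function. By Stirling's formula and the functional equation, $\frac{\eps}{2\pi i}\partial_v\log Z(t+hv)=\psi_\eps(v)+O(e^{-\sqrt L})$ for both signs and $|v|\le2\sqrt L$. We apply the residue theorem on a rectangle with horizontal sides $\Im v=\pm1$. Its vertical sides are placed near $\Re v=\pm\sqrt L$, at distance $\gg1/L$ from all $x_\gamma$. On this contour $\psi_\eps\ll L^C$. By the rapid decay of $f$ we get, for every $A$,
\[
X_f=\sum_\eps\int_{\Im v=-\eps,\ |\Re v|\le\sqrt L}f(v)\psi_\eps(v)\,dv+O(L^{-A}).
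\]
By Hypothesis~I and Cauchy's formula, $\langle\prod\psi_{\eps_j}(v_j)\rangle=\cM_\eps[e^{\cA}](v)+O(L^{-A})$. By Lemma~\ref{lem:A} and \eqref{eq:growth}, replacing $e^{\cA}$ by $\sum_{j\le m}L^{-j}G_j$ costs $O((1+|v|)^CL^{-m-1})$. Integrating and completing the lines gives \eqref{eq:moments}.
\end{proof}

\subsection{The effective matrix size}

\begin{Corollary}\label{cor:kernel}
For every $n$, the sum $\sum_{j\le3}L^{-j}\cL_jR_n$ agrees up to $O(L^{-4})$ with $\det(K_L(x_j-x_k))$, where
\[
K_L(s)=\frac{\sin\pi s}{\pi s}+\frac{\pi s}{6N_{\rm eff}^2}\sin\bigl((2\alpha-1)\pi s\bigr).
\]
In particular, the first correction is that of $\mathrm{CUE}_N$ with $N=N_{\rm eff}$.
\end{Corollary}
\begin{proof}
Let $K^\lambda(s)=\sin(\pi\lambda s)/(\pi s)$. At $\lambda=1$ we have
\[
K_L=K-2\Lambda L^{-2}\partial_\lambda^2K^\lambda-4QL^{-3}\partial_\lambda^3K^\lambda+O(L^{-4}),\qquad
D_0^{\underline r}R_n=\partial_\lambda^r\det\bigl(K^\lambda(x_j-x_k)\bigr).
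\]
For distinct $x_j$, let $e(\xi)=(e^{2\pi i\xi x_j})_j$ and $A=\int_a^be(\xi)e(\xi)^*d\xi$. The matrix $(K^\lambda(x_j-x_k))$ is $A$ at $b=-a=\lambda/2$. By \eqref{eq:Lj} it suffices to prove
\begin{equation}\label{eq:bilinear}
\partial_\lambda^r\det A=2^{r-1}\det A\cdot\tr(A^{-1}\partial_\lambda^rA),\qquad r=2,3.
\end{equation}
Put $g_{ij}=e^{(i)}(b)^*A^{-1}e^{(j)}(b)$. Then $\partial_b\det A=g_{00}\det A$ and $\partial_bg_{ij}=g_{i+1,j}+g_{i,j+1}-g_{i0}g_{0j}$. Hence
\[
\partial_b^2\det A=(g_{10}+g_{01})\det A,\qquad\partial_b^3\det A=(g_{20}+2g_{11}+g_{02})\det A.
\]
In both cases the right-hand side is $\det A\cdot\tr(A^{-1}\partial_b^rA)$. The same holds with $-\partial_a$ in place of $\partial_b$. Finally, $\det A$ depends only on $b-a$, while $\partial_\lambda^rA=2^{-r}(\partial_b^r+(-\partial_a)^r)A$. This gives \eqref{eq:bilinear}.
\end{proof}

\begin{Remark}\label{rem:sharp}
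The corollary does not extend to the next order. With $s=x_1-x_2$, \eqref{eq:Lj} gives
\begin{gather*}
\cL_2R_2=-4\Lambda\sin^2\pi s,\qquad\cL_3R_2=-4\pi Qs\sin2\pi s,\\
\cL_4R_2=8\pi^2s^2\bigl(6M+(\Theta-M)\cos2\pi s\bigr).
\end{gather*}
At a nonzero integer $s$, the expansion is therefore $1+8\pi^2s^2(\Theta+5M)L^{-4}+\cdots$. A termwise comparison in \eqref{eq:const} shows that $\Theta+5M>0$. But a Hermitian kernel with unit diagonal has pair correlation at most $1$.
\end{Remark}

\section{Gap probabilities and spacings}

\subsection{The uniform hypothesis}
From now on we put
\[
\ell=\log L,\qquad \eta=e^{-\ell^3},\qquad n_*=\lfloor\ell^{2/3}\rfloor .
\]

\begin{HypothesisII}
RH holds, and the error in \eqref{eq:ratios} is $O(\eta)$, uniformly for $n\le n_*$, $\Im v_j=-\eps_j\eta$, $|\Re v_j|\le\ell$ and $|u_j-v_j|\le\frac12$.
\end{HypothesisII}

Let $W=[-r,r]$ with $1\le r\le\ell^{3/5}$. We divide $W$ into cells of equal length $\rho\in[\frac12e^{-\ell^2},e^{-\ell^2}]$. For a function $g$ on $W^n$, let $\osc g(x)$ be the supremum of $|g(x')-g(x)|$ over all $x'\in W^n$ with $\|x'-x\|_\infty\le\rho$. We call a function $\Phi$ of finite configurations in $W$ \emph{tame} if, for a fixed constant $C_0$ and all $n$,
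\[
|\Phi(X)|\le C_0(1+|X|),\qquad\int_{W^n}\osc\Phi\,dx\le\rho\,(C_0r)^{n+1}.
\]
Its M\"obius transform is $\check\Phi(X)=\sum_{Y\subset X}(-1)^{|X|-|Y|}\Phi(Y)$.

\begin{Proposition}\label{prop:local}
Assume Hypothesis~II. For fixed $m$ and $C_0$, uniformly in $r$ and in tame $\Phi$,
\[
\bigl\langle\Phi(\{x_\gamma\}\cap W)\bigr\rangle=\sum_{j=0}^mL^{-j}\sum_{n\ge0}\frac1{n!}\int_{W^n}\check\Phi\,\cL_jR_n\,dx+O(L^{-m-1/2}).
\]
Here $\cL_jR_0$ means $\delta_{j0}$.
\end{Proposition}
\begin{proof}
Throughout, $n\le n_*$. We use repeatedly that
\[
(2nr)^{Cn}=L^{o(1)},\qquad L^{Cn}=\rho^{-o(1)},\qquad\rho^{-Cn}=\eta^{-o(1)},\qquad\eta^{-Cn}=e^{o(\sqrt L)}.
\]

\emph{Step 1: Smoothing.} Let $\nu(x)=\frac1\pi\sum_\gamma\eta/((x-x_\gamma)^2+\eta^2)$. The partial fraction expansion of $\zeta'/\zeta$ gives, for $x\in W$,
\[
\nu(x)=\psi_+(x-i\eta)+\psi_-(x+i\eta)+O(e^{-\sqrt L}),\qquad\psi_\pm(x\mp i\eta)\ll L/\eta .
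\]
So Hypothesis~II and Cauchy's formula yield
\begin{equation}\label{eq:nu}
\Bigl\langle\prod_{j=1}^n\nu(x_j)\Bigr\rangle=\sum_\eps\cM_\eps[e^{\cA}](x-i\eps\eta)+O(C^n\eta).
\end{equation}
For an interval $I\subset W$, put $\tilde N_I=\int_I\nu$. The Riemann--von Mangoldt formula gives $N_I,\tilde N_I\ll L$ pointwise. For $g\ge0$ we have
\[
\Bigl\langle\sum_\gamma g(x_\gamma)\Bigr\rangle=\frac hH\int g(x)\,\#\{\gamma\in[T+hx,T+H+hx]\}\,dx .
\]
We apply this to $1_I$ and to the absolute difference between $1_I$ and its Poisson smoothing. For $|I|\le1$ we obtain
\begin{equation}\label{eq:first}
\langle N_I\rangle=|I|+O(e^{-\sqrt L}),\qquad\langle|N_I-\tilde N_I|\rangle\ll\eta\log(1/\eta)\ll\eta^{1/2}.
\end{equation}

\emph{Step 2: Separated points.} Call a box $I_1\times\dots\times I_n$ of cells \emph{good} if its cells are pairwise distinct and non-adjacent. On a good box, Lemma~\ref{lem:bounds}(a) and Cauchy's estimate show that the right-hand side of \eqref{eq:nu} is $R_n[e^{\cA}](x)+O(\eta^{1/2})$. We integrate and use \eqref{eq:first} to get
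\begin{equation}\label{eq:box}
\Bigl\langle\prod_jN_{I_j}\Bigr\rangle=\int_{I_1\times\dots\times I_n}R_n[e^{\cA}]\,dx+O(\eta^{1/3}).
\end{equation}

\emph{Step 3: Close pairs are rare.} Let $n=2$ and $|x_1-x_2|\le2\rho$. Equal signs contribute $\frac14$ each to \eqref{eq:nu}. For $\eps=(+,-)$, put $z=x_1-x_2-2i\eta$. We differentiate the two terms of \eqref{eq:S} and use Lemma~\ref{lem:A}, with $a=|z|$ for the swapped term:
\[
4\pi^2\cM_\eps[e^{\cA}]=\Bigl(-\frac1{z^2}+O(1)\Bigr)+\frac{e^{-2\pi iz}}{z^2}\bigl(1+O(|z|^2)\bigr)=-\frac{2\pi i}z+O(1).
\]
The choice $\eps=(-,+)$ gives the complex conjugate. Therefore
\[
\langle\nu(x_1)\nu(x_2)\rangle=\frac1\pi\frac{2\eta}{(x_1-x_2)^2+4\eta^2}+O(1).
\]
If $I$ is the union of two adjacent cells, it follows that $\langle\tilde N_I^2\rangle\le|I|+O(\rho^2)$. By \eqref{eq:first}, $\langle N_I(N_I-1)\rangle\ll\rho^2$. Hence two zeros lie in equal or adjacent cells with probability $O(r\rho)$.

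\emph{Step 4: Sums over tuples.} Let $g$ be bounded and measurable on $W^n$. Tuples of zeros outside the good boxes occur only on the event of Step 3, and there are at most $(CL)^n$ of them. The other boxes have total volume at most $3n^2\rho(2r)^{n-1}$. On each good box we replace $g$ by one of its values and use \eqref{eq:box}; there are $\eta^{-o(1)}$ boxes. With $|R_n[e^{\cA}]|\le(2n)^{Cn}$ from Proposition~\ref{prop:density}, this gives
\begin{equation}\label{eq:tuples}
\Bigl\langle\sum\nolimits^*g\Bigr\rangle=\int_{W^n}g\,R_n[e^{\cA}]\,dx+O\Bigl(\rho^{1/2}\|g\|_\infty+(2n)^{Cn}\int_{W^n}\osc g\Bigr).
\end{equation}
For $g=\check\Phi$ we have $\|g\|_\infty\le C^{n+1}$ and $\int\osc g\le\rho(Cr)^{n+1}$. So the error is $O(\rho^{1/3})$.

\emph{Step 5: Inclusion--exclusion.} If $|X|<n_*$, then $\Phi(X)=\sum_{Y\subset X,\,|Y|<n_*}\check\Phi(Y)$. If $|X|=N\ge n_*$, this sum equals
\[
\sum_{Y\subset X,\ |Y|<n_*}(-1)^{n_*-1-|Y|}\binom{N-|Y|-1}{n_*-1-|Y|}\Phi(Y).
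\]
Since $\sum_k\binom Nk\binom{N-k}{n_*-k}=2^{n_*}\binom N{n_*}$, in all cases
\begin{equation}\label{eq:bonf}
\Bigl|\Phi(X)-\sum_{Y\subset X,\ |Y|<n_*}\check\Phi(Y)\Bigr|\le C_0(n_*+1)2^{n_*}\binom{|X|}{n_*}.
\end{equation}
We average \eqref{eq:bonf} and apply \eqref{eq:tuples} to every term, taking $g=1$ on the right. Then we insert Proposition~\ref{prop:density}, at a total cost of $L^{-m-1+o(1)}$. By Lemma~\ref{lem:bounds}(b) and Cauchy's estimate, we have on $W^n$, for all $n\ge1$,
\[
|\cL_jR_n|\ll_j(nr)^je^{18n(r+1)-n(n-1)}.
\]
As $r=o(n_*)$, this is at most $e^{-n^2/2}$ for $n\ge n_*$. Moreover, $e^{-cn_*^2}$ is smaller than any power of $1/L$. So the right-hand side of \eqref{eq:bonf} contributes $L^{-m-1+o(1)}$, and the sums over $n$ may be completed.
\end{proof}

\subsection{The expansion}

\begin{Theorem}[conditional on Hypothesis II]\label{thm:spacing}
Fix $m\ge0$ and $k\ge1$, and let the $D_l$ act as in \eqref{eq:actions}.
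\begin{itemize}
\item[(a)] Uniformly for bounded $s\ge0$ and $|1-\xi|\le1$,
\[
E_T(s;\xi)=\sum_{j=0}^mL^{-j}\cL_jE(s;\xi)+O(L^{-m-1}).
\]
Thus the $j$-th term is a linear combination of $s$-derivatives of $E$ of order at most $j$. Its coefficients are polynomials in $s$ that do not depend on $\xi$.
\item[(b)] Uniformly for all convex sets $\Omega\subset\Gamma_k$,
\[
\prob_T(\Omega)=\sum_{j=0}^mL^{-j}\int_\Omega\cL_jP(y)\,dy+O(L^{-m-1}).
\]
\end{itemize}
\end{Theorem}
\begin{proof}
\emph{Step 1: The generating function.} The function $\Phi(X)=(1-\xi)^{|X\cap[0,s]|}$ is tame, and $\check\Phi=(-\xi)^n1_{[0,s]^n}$ on $W^n$. For smooth $R$ we have $\int_{[0,s]^n}D_lR=s^{l+1}\partial_s\int_{[0,s]^n}R$. By Lemma~\ref{lem:bounds}(b), the Fredholm series of $E$ may be differentiated termwise. So Proposition~\ref{prop:local}, applied with $m+1$ in place of $m$, proves (a).

\emph{Step 2: Densities of consecutive points.} For the families $R=(R_n)_n$ obtained from the sine correlations by applying operators $D_l$, put
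\[
J[R](y_0,\dots,y_k)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{[y_0,y_k]^n}R_{k+1+n}(y_0,\dots,y_k,x)\,dx .
\]
For the sine process, $J[R](0,y)=P(y)$. Integrating the $x$-derivatives gives $J[D_lR]=\sum_{i=0}^k\partial_{y_i}y_i^{l+1}J[R]$. At $y_0=0$ this is the third action in \eqref{eq:actions}. Hence $J[\cL_jR](0,y)=\cL_jP(y)$.

We claim that $P$ and all its derivatives are $O(e^{-cy_k^2})$ on $\Gamma_k$, with constants depending on the derivative. By Lemma~\ref{lem:bounds}(b) and Cauchy's estimate, they are $O(e^{Cy_k})$. A spacing of the sine process exceeds $s$ with probability $|E'(s;1)|\le E(s-1;1)$, by convexity. Since $\log E(s;1)\sim-\pi^2s^2/8$ \cite{Wid}, we get $\int_{y_k>s}P\ll e^{-cs^2}$. The claim follows by Gagliardo--Nirenberg interpolation on the intersections of $\Gamma_k$ with unit balls centred in $\Gamma_k$.

The fields $\sum_iy_i^{l+1}\partial_{y_i}$ are tangent to the faces of $\Gamma_k$. So $\int_{\Gamma_k}D_lq=\delta_{l0}\int_{\Gamma_k}q$ for rapidly decaying $q$. For $n=1$ we have the same rule $(D_lq)(0)=\delta_{l0}q(0)$. Consequently, by Proposition~\ref{prop:density},
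\begin{equation}\label{eq:mass}
\int_{\Gamma_k}\cL_jP=\cL_jR_1(0)=\delta_{j0}.
\end{equation}

\emph{Step 3: Counting zeros.} Take $r=\ell^{3/5}$ and $\Omega'=\Omega\cap\{y_k\le r-1\}$. For $X=\{x_1\le x_2\le\cdots\}$ put
\[
\Phi(X)=\sum_i1_{[0,1]}(x_i)\,1_{\Omega'}(x_{i+1}-x_i,\dots,x_{i+k}-x_i).
\]
Its oscillation vanishes unless some $(k+1)$-tuple of points is within $C\rho$ of the boundary of a certain convex set of diameter $O(r)$. That neighbourhood has volume $O(\rho r^k)$. So $\Phi$ is tame, with $C_0$ depending only on $k$. By the Riemann--von Mangoldt formula, $\langle\Phi\rangle=\prob_T(\Omega')+O(e^{-\sqrt L})$.

For distinct points, $\Phi(X)$ is the sum over $y_0<\dots<y_k$ in $X$ of
\[
1_{[0,1]}(y_0)\,1_{\Omega'}(y_1-y_0,\dots,y_k-y_0)\prod_{x\in X\setminus\{y_0,\dots,y_k\}}\bigl(1-1_{[y_0,y_k]}(x)\bigr).
\]
Expanding the product gives $\check\Phi$. By Step 2 and translation invariance, the $j$-th coefficient in Proposition~\ref{prop:local} is $\int_{\Omega'}\cL_jP$. This differs from $\int_\Omega\cL_jP$ by $O(e^{-cr^2})$, which is smaller than any power of $1/L$. So $\prob_T(\Omega')$ has the asserted expansion.

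For $\Omega=\Gamma_k$, this and \eqref{eq:mass} show that $\prob_T(y_k>r-1)=O(L^{-m-1})$. We may therefore replace $\prob_T(\Omega')$ by $\prob_T(\Omega)$.
\end{proof}

Because the coefficients in (a) are free of $\xi$, they carry over unchanged to quantities obtained by $\xi$-differentiation, as in the soft-edge expansions of \cite{Bor}. For instance, Cauchy's formula on $|1-\xi|=1$ shows that \eqref{eq:Eexp} also holds for the probability of exactly $k$ zeros in $[0,s]$.

\begin{Corollary}[conditional on Hypothesis II]\label{cor:BBLM}
For $k=1$, uniformly in $s\ge0$,
\[
\prob_T([0,s])=\int_0^s\bigl(P(x)+N_{\rm eff}^{-2}P_1(\alpha x)\bigr)dx+O(L^{-4}).
\]
\end{Corollary}
\begin{proof}
Here $D_0=2+s\partial_s$. So $D_0^{\underline2}P=(s^2P)''$ and $D_0^{\underline3}P=s\partial_s(s^2P)''$. By \cite{FS}, or by Corollary~\ref{cor:kernel}, $P_1=-\frac1{12}(s^2P)''$. Hence
\[
L^{-2}\cL_2P+L^{-3}\cL_3P=N_{\rm eff}^{-2}\bigl(P_1+(\alpha-1)sP_1'\bigr).
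\]
Now apply Taylor's formula, using the decay from Step 2 above.
\end{proof}

\subsection{The gap ratio}
Let $k=2$. The ratio of the second spacing to the first is at most $e^\omega$ on the convex cone $\Omega_\omega=\{y\in\Gamma_2: y_2-y_1\le e^\omega y_1\}$. Put
\[
\chi(\omega)=e^\omega(1+e^\omega)^2\int_0^\infty s^3P\bigl(s,(1+e^\omega)s\bigr)\,ds .
\]
This is the density of the logarithm of the ratio under the measure $y_2^2P(y)\,dy$.

\begin{Corollary}[conditional on Hypothesis II]\label{cor:ratio}
Uniformly in $\omega\in\R$,
\[
\prob_T(\Omega_\omega)=\int_{\Omega_\omega}P-\frac{4\pi^2M}{L^4}\Bigl(3\chi'(\omega)-\chi(\omega)\tanh\frac\omega2\Bigr)+O(L^{-5}).
\]
The coefficient of $L^{-4}$ does not vanish identically.
\end{Corollary}
\begin{proof}
Let $f(y)=g(\omega)$ with $\omega=\log((y_2-y_1)/y_1)$, where $g$ is smooth and $g'$ has compact support. Put $V_l=y_1^{l+1}\partial_{y_1}+y_2^{l+1}\partial_{y_2}$. The transpose of $D_l$ is $\delta_{l0}-V_l$, and
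\[
V_0f=0,\qquad V_1f=y_2\,g'(\omega),\qquad V_2f=(y_2^2+y_1y_2)\,g'(\omega).
\]
So the transpose of $D_0^{\underline r}$ annihilates $f$ for $r\ge2$. This removes $\cL_2$, $\cL_3$ and the first term of $\cL_4$. Since $(y_2-2y_1)/y_2=\tanh(\omega/2)$, the remaining term gives
\[
\int f\,\cY P=\int(3V_1^2f-2V_2f)P=\int\Bigl(3g''+g'\tanh\frac\omega2\Bigr)\chi\,d\omega=-\int g'\Bigl(3\chi'-\chi\tanh\frac\omega2\Bigr)d\omega .
\]
Let $g$ tend to the indicator function of a left half-line, and apply Theorem~\ref{thm:spacing}(b). If the coefficient vanished identically, $\chi$ would be a multiple of $\cosh^{2/3}(\omega/2)$. This contradicts $0<\int\chi<\infty$.
\end{proof}

\begin{Remark}
The first two corrections disappear because they are pure dilations, which a ratio of spacings does not see. For $\mathrm{CUE}_N$, Step 3 of Proposition~\ref{prop:key} leads to \eqref{eq:Lj} with $L=N$, $\Lambda=\frac1{12}$, $Q=0$, $\Theta=\frac1{288}$ and $M=-\frac1{1440}$. This accounts for the cancellation observed in \cite{Nis}. It also shows that the leading gap-ratio correction for the zeros has the same shape as for the CUE but the \emph{opposite sign}, so no effective matrix size describes it.

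We have not made a numerical comparison. The Taylor series of $B$ has radius of convergence only $\frac12$, so the available heights may be too low for the exponent $4$ to be visible.
\end{Remark}

\appendix

\section{The first correction operators}\label{app}
From \eqref{eq:B}, together with $\sum_k(k-1)p^{-k}=(p-1)^{-2}$ and $\sum_kk^2(k-1)p^{-k}=(4p^2+2p)(p-1)^{-4}$, we get $B(\tau)=B(0)-\Lambda\tau^2+M\tau^4+O(\tau^6)$. As $\mu$ has mass zero, the first term of \eqref{eq:cumulants} is
\[
-\Lambda w_1^2L^{-2}-4\pi^2M(3w_2^2-4w_1w_3)L^{-4}+O(L^{-6}).
\]
For the other terms we use
\[
i\mu(\varphi_p(h\,\cdot))=\varphi_p'(0)\,w_1L^{-1}+\pi\varphi_p''(0)\,w_2L^{-2}+\cdots .
\]
Here $\varphi_p'(0)=(1-\Pi)\log p$, where $\Pi=\sum_{k\in\mathbb Z}p^{-|k|/2}e^{ik\theta}$ is a Poisson kernel. With $q=1/(p-1)$,
\[
\E\,\Pi=1,\qquad\E\,\Pi^2=1+2q,\qquad\E\,\Pi^3=1+6q+6q^2,\qquad\E\,\Pi^4=1+12q+30q^2+20q^3.
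\]
So $\varphi_p'(0)$ has third cumulant $-6q^2\log^3p$ and fourth cumulant $(20q^3-6q^2)\log^4p$. By stationarity, $\E\,\varphi_p'(0)^2\varphi_p''(0)=0$. Exponentiating \eqref{eq:cumulants}, we obtain
\[
F_1=0,\qquad F_2=-\Lambda w_1^2,\qquad F_3=-Qw_1^3,\qquad F_4=\Theta w_1^4-4\pi^2M(3w_2^2-4w_1w_3).
\]
Finally, \eqref{eq:Dhat} gives
\[
\hat D_0^{\underline r}1=w_1^r,\qquad\hat D_1^21=w_2^2+2w_3,\qquad\hat D_21=w_3-\frac{w_1^2}{4\pi^2},\qquad\hat D_0w_3=w_1w_3+3w_3 .
\]
Hence $\cY(\hat D)1=3w_2^2-4w_1w_3$, which proves \eqref{eq:Lj}. Substituting $D_l=s^{l+1}\partial_s$ gives $\cY=-s^4\partial_s^2-(2s^3\partial_s^3+s^2\partial_s^2)/(2\pi^2)$, and hence \eqref{eq:Eexp}.

\end{document}
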